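\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dn}{d^{\nabla}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\op}{\mathbf{b}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Bundle-valued Discrete Exterior Calculus to Arbitrary Order}
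\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integration over simplices turns the exterior derivative of scalar-valued forms into an exact discrete operator. For forms with values in a vector bundle, curvature rules this out, and one must ask how accurate a structure-preserving discretization can be. The discrete exterior covariant derivative of Braune, Tong, Gay-Balmaz and Desbrun is second-order accurate, its square is first-order accurate, and a third application was thought to be out of reach. In this work we construct, for every $m\ge1$, a local and gauge-covariant derivative that is accurate to order $m+1$ and whose iterates are all accurate to order $m$. It uses one parallel transport per edge and one value per simplex. It satisfies both Bianchi identities exactly, with a discrete wedge product that is itself accurate to order $m$. We also prove that the error bounds for the derivative and its iterates are optimal: on the smoothness classes in which they are stated, no method based on the same data does better.
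\end{abstract}

\section{Introduction}

Discrete Exterior Calculus~\cite{Hirani} and Finite Element Exterior Calculus~\cite{Arnold} owe much of their success to one commuting diagram. When a scalar-valued form is stored through its integrals over simplices, the coboundary operator computes its exterior derivative with no error. Gauge theory, relativity and continuum mechanics call for the same tools for forms with values in a vector bundle with connection.

Curvature, however, separates the algebraic and numerical sides of this problem. Berwick-Evans, Hirani and Schubel~\cite{BHS} built a combinatorial calculus from edge transports, with a sided derivative $\fd$ and exact Bianchi identities. Christiansen and Hu~\cite{CH} gave a related construction and raised the question of its consistency with the smooth operator. Braune, Tong, Gay-Balmaz and Desbrun~\cite{BTGD} obtained convergence by integrating forms in parallel-propagated frames and averaging $\fd$ over the orderings of a simplex. Say that an approximation of an integral over a $p$-simplex of size $h$ has \emph{order $\rho$} if its error is $O(h^{p+\rho})$. Their derivative has order two and its square has order one \cite[Thm.~5.9, Cor.~5.11]{BTGD}, and they suggest that a third application cannot be realized accurately in their setting. These are the best orders we know of for this problem.

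This paper shows that exact Bianchi identities are compatible with any order of accuracy. For each $m\ge1$ we define a discrete derivative $D$ and a discrete wedge product with the following orders (Theorem~\ref{thm:main}).
\begin{center}
\begin{tabular}{l|ccc|l}
 & $\dn$ & $(\dn)^2$ & $(\dn)^k$, $k\ge3$ & wedge product\\ \hline
Braune et al.~\cite{BTGD} & $2$ & $1$ & --- & $1$, with the curvature only\\
This paper & $m+1$ & $m$ & $m$ & $m$, for any two forms
\end{tabular}
\end{center}
The construction applies to any connection on any vector bundle over a compact manifold. It works on every sufficiently fine quasi-uniform mesh, and on subdivided meshes with no shape regularity. Both Bianchi identities hold exactly (Theorem~\ref{thm:bianchi}), and the error bounds are optimal for every form degree and every iterate (Theorem~\ref{thm:lower}). We also show that all iterates of the operator of~\cite{BTGD} do converge, with order one (Proposition~\ref{prop:BTGD}).

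Our approach is to write the error of $\fd$ exactly as an iterated integral, and to evaluate this integral on forms reconstructed from the discrete data. Its ingredients have a long history. Iterated integrals are due to Chen~\cite{Chen}. Gugenheim~\cite{Gug} used them to compare the wedge and cup products, Igusa~\cite{Igusa} and Arias Abad and Sch\"atz~\cite{AS} used them to integrate flat superconnections, and Glass and Redden~\cite{GR} studied them for curved connections. Curved $A_\infty$-algebras~\cite{GJ} were applied to simplicial gauge theory on trivial bundles by Zahariev~\cite{Zah}. What is new here is their combination with a gauge-covariant local reconstruction, together with the resulting upper and lower error bounds.

\section{Smooth Theory of Connections and Iterated Integrals}

We first collect the smooth objects that our calculus will approximate.

\subsection{Preliminaries}

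\paragraph{Connection and curvature.}
Let $M$ be a compact manifold, with or without boundary, and let $E\to M$ be a vector bundle with a smooth connection $\nabla$. In a local frame, $\nabla=d+\omega$ and the curvature is $\Omega=d\omega+\omega\wedge\omega$. For an $\End(E)$-valued form $\beta$ of degree $|\beta|$,
\[
\dn\beta=d\beta+\omega\wedge\beta-(-1)^{|\beta|}\beta\wedge\omega,\qquad
\dn\Omega=0,\qquad \dn\dn\beta=\Omega\wedge\beta-\beta\wedge\Omega .
\]
Parallel transport along a path $\gamma$ maps the fiber at its end to the fiber at its start, and solves $\dot R=R\,\omega(\dot\gamma)$. All forms are smooth. Derivatives and $C^r$ norms are measured in a fixed finite trivializing atlas. We abbreviate
\[
b_0=\Omega,\qquad b_1(\beta)=\dn\beta,\qquad b_2(\beta,\gamma)=(-1)^{|\beta|-1}\beta\wedge\gamma,\qquad b_n=0\quad(n\ge3).
\]

\paragraph{Vector-valued forms.}
It suffices to treat endomorphism-valued forms. Indeed, equip $E\oplus\R$ with $\nabla\oplus d$. The $E$-valued forms are then the block $\Hom(\R,E)$ of $\End(E\oplus\R)$, and the scalar forms are the block $\End(\R)$. Every construction below respects blocks.

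\paragraph{Simplices.}
Let $K$ be a triangulation of $M$. We order the vertices of each simplex $\sigma=[v_0,\dots,v_p]$ and parametrize $\sigma$ by a smooth map $\phi_\sigma$ from the standard simplex, both compatibly with faces. Segments and convex combinations refer to barycentric coordinates.

\subsection{Iterated integrals over a simplex}

Let $p\ge1$ and $t\in[0,1]^{p-1}$. Define
\[
q_p=v_p,\qquad q_j=(1-t_j)v_j+t_jq_{j+1}\quad(1\le j\le p-1),\qquad q_0=v_0 .
\]
Let $s\mapsto\theta(s,t)$, $0\le s\le p$, be the polygonal path with $\theta(j,t)=q_j$. Let $R(s,s')$ be the transport along its portion $[s,s']$. For a form $\beta$, let $\dot\beta(s)=\iota_{\partial_s}\theta^*\beta$, which is a form of degree $|\beta|-1$ on the cube. Given a list $\beta_1,\dots,\beta_n$, we always write
\[
e_i=\textstyle\sum_{j\le i}(|\beta_j|-1).
\]

\begin{definition}[Iterated integrals]\label{def:psi}
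On a simplex $\sigma$ of dimension $p=1+e_n\ge1$, set
\[
\psi_n(\beta_1,\dots,\beta_n)(\sigma)=\int_{[0,1]^{p-1}}\int_{0<s_1<\dots<s_n<p}
R(0,s_1)\dot\beta_1(s_1)R(s_1,s_2)\cdots\dot\beta_n(s_n)R(s_n,p)\,ds,
\]
an element of $\Hom(E_{v_p},E_{v_0})$. For a $0$-form set $\psi_1(\beta)(v)=\beta(v)$. In the remaining cases with $p\le0$ set $\psi_n=0$.
\end{definition}

For $n\ge2$, $\psi_n$ vanishes whenever one of its arguments is a $0$-form.

\section{Discrete Connections and Bundle-valued Forms}

We use the discrete objects of~\cite{BHS}, and relate them to smooth ones as in~\cite{BTGD}.

\subsection{Discrete connections, forms and curvature}

A \emph{discrete connection} consists of a vector space $E_v$ at each vertex and an isomorphism $\cR_{ij}\colon E_{v_j}\to E_{v_i}$ on each edge, with $\cR_{ji}=\cR_{ij}^{-1}$. A \emph{discrete $p$-form} $\bb$ assigns one value $\bb(\sigma)\in\Hom(E_{v_p},E_{v_0})$ to each $p$-simplex. We write $\|\bb\|=\max_\sigma|\bb(\sigma)|$. The cup product and the inner coboundary are
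\begin{align*}
(\bb\smile\bg)(v_0,\dots,v_{p+p'})&=\bb(v_0,\dots,v_p)\,\bg(v_p,\dots,v_{p+p'}),\\
\delta'\bb(v_0,\dots,v_{p+1})&=\textstyle\sum_{i=1}^{p}(-1)^i\bb(v_0,\dots,\hat v_i,\dots,v_{p+1}).
\end{align*}
Viewing $\cR$ as a discrete $1$-form, the \emph{sided derivative} and the \emph{discrete curvature} are
\[
\fd\bb=\delta'\bb+\cR\smile\bb-(-1)^{|\bb|}\bb\smile\cR,\qquad
\bO=\delta'\cR+\cR\smile\cR=\cR_{01}\cR_{12}-\cR_{02}.
\]
The cup product is associative and $\delta'$ is a graded derivation of square zero. Hence $\fd$ is a graded derivation of $\smile$, and
\begin{equation}\label{eq:BHS}
\fd\bO=0,\qquad \fd\fd\bb=\bO\smile\bb-\bb\smile\bO .
\end{equation}

\subsection{The de Rham map}

A smooth connection is discretized by its transports along the edges, and a smooth form by
\[
\I\beta:=\psi_1(\beta).
\]
For a $p$-form, only the first segment of $\theta$ contributes, since the others lie in a facet. That segment is radial from $v_0$, and it parametrizes the interior of $\sigma$ bijectively and with positive orientation. For an $E$-valued form $\alpha$ we therefore get
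\[
\I\alpha(\sigma)=\int_\sigma\cR^{v_0}\alpha\in E_{v_0},
\]
where $\cR^{v_0}$ is radial transport to $v_0$. This is the vertex-based discretization of~\cite{BTGD}. For endomorphism-valued forms our choice differs from theirs in the transport of the input fiber, which follows the rest of the path $\theta$.

\section{A Discrete Calculus of Arbitrary Order}

We now identify the error of the sided derivative, and then show how to compute it from discrete data.

\subsection{Approach: an exact Stokes formula}

The next result is a curved form of Gugenheim's theorem, and is known in substance~\cite{Gug,Igusa,AS,GR}. We prove it in Appendix~\ref{app:stokes} in the form and with the signs that we need. We omit the index of $\psi$ when it is clear from the number of arguments.

\begin{theorem}[Exact Stokes formula]\label{thm:stokes}
We have $\I\Omega=\bO$ and, for $n\ge1$,
\begin{multline}\label{eq:stokes}
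\sum_{0\le i\le j\le n}(-1)^{e_i}\,\psi\bigl(\beta_1,\dots,\beta_i,\,b_{j-i}(\beta_{i+1},\dots,\beta_j),\,\beta_{j+1},\dots,\beta_n\bigr)\\
=\fd\psi_n(\beta_1,\dots,\beta_n)+\sum_{i=1}^{n-1}(-1)^{e_i}\,\psi(\beta_1,\dots,\beta_i)\smile\psi(\beta_{i+1},\dots,\beta_n).
\end{multline}
\end{theorem}

For $n=1$ this reads
\begin{equation}\label{eq:stokes1}
\I\dn\beta=\fd\I\beta-\psi_2(\Omega,\beta)+(-1)^{|\beta|}\psi_2(\beta,\Omega).
\end{equation}
The two correction terms cancel when $\beta=\Omega$, and they still cancel if $\psi_2$ is replaced by any other bilinear map. We can thus approximate $\psi_2$ as finely as we wish without disturbing the differential Bianchi identity.

\subsection{Stencils}

Fix $m\ge1$. For a form $P$, let $\int P$ denote the cochain of its ordinary integrals. Norms of forms on a domain $B$ are supremum norms, written $\|\cdot\|_B$.

\begin{definition}[Stencils of order $m$]\label{def:stencil}
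A system of stencils of order $m$ and size $h$ assigns to each simplex $\sigma=[v_0,\dots,v_p]$, $p\ge1$, the following data:
\begin{itemize}
\item a convex body $B_\sigma\ni0$ in a Euclidean space, and a smooth embedding $\chi_\sigma\colon B_\sigma\to M$ with $\chi_\sigma(0)=v_0$;
\item a connected subcomplex $K_\sigma\ni\sigma$ lying in the image of $\chi_\sigma$;
\item for each $\ell\ge1$, a linear map $\cL_\sigma$ from real $\ell$-cochains on $K_\sigma$ to smooth $\ell$-forms on $B_\sigma$.
\end{itemize}
For a constant $\Gamma$ independent of $h$ and $\sigma$, we require that
\begin{enumerate}
\item[(S1)] $|\partial^\mu\chi_\sigma|\le\Gamma h^{|\mu|}$ for $1\le|\mu|\le m+1$;
\item[(S2)] the diameter of $B_\sigma$, the number of simplices of $K_\sigma$, and the first derivatives of $\chi_\sigma^{-1}\circ\phi_\tau$ for $\tau\in K_\sigma$ are at most $\Gamma$;
\item[(S3)] $\|\cL_\sigma\|\le\Gamma$, and $\cL_\sigma\int P=P$ for every form $P$ with polynomial coefficients of degree less than $m$.
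\end{enumerate}
\end{definition}

\begin{proposition}[Existence of stencils]\label{prop:stencil}
For every $m$, such stencils exist in each of the following cases.
\begin{enumerate}
\item[(a)] \emph{Quasi-uniform meshes.} The top-dimensional simplices satisfy $|\partial\phi|\le\Gamma_0h$, $|(\partial\phi)^{-1}|\le\Gamma_0/h$ and $|\partial^2\phi|\le\Gamma_0h^2$, and $h$ is small.
\item[(b)] \emph{Subdivided meshes.} $K$ is the $m$-fold edgewise subdivision of a coarse mesh that satisfies $|\partial^\mu\phi|\le\Gamma_0h^{|\mu|}$ for $1\le|\mu|\le m+1$. Here $K_\sigma$ is the subdivision of the smallest coarse simplex containing $\sigma$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:stencil}. In case (b) with $m=1$ we have $K_\sigma=\sigma$, which is the setting of~\cite{BTGD}.

\subsection{Reconstruction in parallel-propagated frames}

Fix $\sigma$ and drop it from the notation. For each vertex $a$ of $K_\sigma$, choose a path of at most $\Gamma$ edges in $K_\sigma$ from $v_0$ to $a$, trivial if $a=v_0$. Let $T_a\colon E_a\to E_{v_0}$ be the discrete transport along it. For a simplex $\tau$ with first vertex $a$ and last vertex $a'$, put
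\[
\overline{\bb}(\tau)=T_a\,\bb(\tau)\,T_{a'}^{-1}\in\End(E_{v_0}).
\]
We apply $\cL$ to such cochains entry by entry.

Any $\End(E_{v_0})$-valued $1$-form $u$ on $B$ is a connection on the trivial bundle. It has its own $T^u_a$, $\bO^u$, $\I^u$ and $\psi_n^u$, and for these objects the bar is taken with $T^u$. Define
\[
\cN(u)=\overline{\bO^u}-\textstyle\int du,\qquad \cM(u)\beta=\overline{\I^u\beta}-\int\beta .
\]
Let $\kappa$ be the Poincar\'e operator, $(\kappa\beta)_z=\int_0^1t^{|\beta|-1}\iota_z\beta_{tz}\,dt$. It satisfies $\kappa\kappa=0$, and $d\kappa+\kappa d=\mathrm{id}$ in positive degree.

\begin{definition}[Reconstruction]\label{def:rec}
Let $q=\lceil m/2\rceil$. The reconstructed connection $w$, and the reconstruction $W\bb$ of a discrete form of positive degree, are given by
\begin{align*}
w_0&=0,& w_{j+1}&=\kappa\cL\bigl(\overline{\bO}-\cN(w_j)\bigr),& w&=w_{q-1},\\
\xi_0&=0,& \xi_{j+1}&=\cL\bigl(\overline{\bb}-\cM(w)\xi_j\bigr),& W\bb&=\xi_q .
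\end{align*}
Set $\Phi_1=\mathrm{id}$. For $n\ge2$, set $\Phi_n=0$ if an argument has degree zero, and otherwise
\[
\Phi_n(\bb_1,\dots,\bb_n)(\sigma)=\psi_n^w(W\bb_1,\dots,W\bb_n)(\sigma)\,(T^w_{v_p})^{-1}\,T_{v_p}.
\]
\end{definition}

The maps $\Phi_n$ are multilinear. They depend only on the stencils and the discrete data, and are defined for every discrete connection.

\subsection{Discrete exterior covariant derivative and wedge product}

We define the discrete operators by requiring that Eq.~\eqref{eq:stokes} hold with $\Phi$ in place of $\psi$.

\begin{definition}[Discrete operators]\label{def:ops}
Let $\op_0=\bO$, and define $\op_n$ for $n\ge1$ by
\begin{multline}\label{eq:def}
\sum_{0\le i\le j\le n}(-1)^{e_i}\,\Phi\bigl(\bb_1,\dots,\bb_i,\,\op_{j-i}(\bb_{i+1},\dots,\bb_j),\,\bb_{j+1},\dots,\bb_n\bigr)\\
=\fd\Phi_n(\bb_1,\dots,\bb_n)+\sum_{i=1}^{n-1}(-1)^{e_i}\,\Phi(\bb_1,\dots,\bb_i)\smile\Phi(\bb_{i+1},\dots,\bb_n).
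\end{multline}
This is a recursion, since the term $(i,j)=(0,n)$ is $\op_n(\bb_1,\dots,\bb_n)$ and the others involve lower $\op$'s. The \emph{discrete exterior covariant derivative} is $D=\op_1$. The \emph{discrete wedge product} is $\bb\wedge\bg=(-1)^{|\bb|-1}\op_2(\bb,\bg)$.
\end{definition}

Explicitly, with $\varepsilon=(-1)^{|\bb|-1}$ and $\varepsilon'=(-1)^{|\bg|-1}$,
\begin{align}
D\bb&=\fd\bb-\Phi_2(\bO,\bb)-\varepsilon\,\Phi_2(\bb,\bO),\label{eq:D}\\
\bb\wedge\bg&=\bb\smile\bg+\varepsilon\,\fd\Phi_2(\bb,\bg)-\varepsilon\,\Phi_2(D\bb,\bg)-\Phi_2(\bb,D\bg)\notag\\
&\qquad-\varepsilon\,\Phi_3(\bO,\bb,\bg)-\Phi_3(\bb,\bO,\bg)-\varepsilon'\,\Phi_3(\bb,\bg,\bO).\notag
\end{align}

\begin{remark}[Lowest order]
Take $m=1$ and $K_\sigma=\sigma$, with single edges as paths and $\cL$ the least-squares fit by a constant form. On a vector-valued $1$-form, Eq.~\eqref{eq:D} becomes
\[
D\ba_{012}=\cR_{01}\ba_{12}-\ba_{02}+\ba_{01}-\tfrac13\,\bO_{012}\,\cR_{20}\bigl(\ba_{02}+\cR_{01}\ba_{12}\bigr).
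\]
\end{remark}

\section{Properties and Convergence of the Discrete Operators}

We prove the exact identities first, then the error estimates, and finally their optimality.

\subsection{Properties of the discrete exterior derivative}

\paragraph{Locality and gauge covariance.}
The value of $\op_n$ on $\sigma$ involves data within a bounded number of edges of $\sigma$. On a subdivided mesh it involves only the smallest coarse simplex containing $\sigma$. No frame was chosen in Definitions~\ref{def:rec} and~\ref{def:ops}, so the operators commute with all changes of frames at the vertices. On $E\oplus\R$, the form $w$ lies in the block $\End(E_{v_0})$, so the operators respect blocks. In particular $D$ is the usual coboundary on scalar forms.

\paragraph{Bianchi identities.}
These hold for arbitrary discrete data, whether or not it comes from smooth data.

\begin{theorem}[Exact Bianchi identities]\label{thm:bianchi}
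For every discrete connection and all discrete forms,
\[
D\bO=0,\qquad DD\bb=\bO\wedge\bb-\bb\wedge\bO,
\]
and $DD\ba=\bO\wedge\ba$ for vector-valued $\ba$. With $\varepsilon,\varepsilon'$ as above,
\begin{multline}\label{eq:leib}
D(\bb\wedge\bg)-D\bb\wedge\bg-(-1)^{|\bb|}\bb\wedge D\bg\\
=-\varepsilon\,\op_3(\bO,\bb,\bg)-\op_3(\bb,\bO,\bg)-\varepsilon'\,\op_3(\bb,\bg,\bO).
\end{multline}
If $\bO=0$, then $D=\fd$ and the Leibniz rule is exact.
\end{theorem}

\begin{proof}
Consider the tensor coalgebra of words in discrete forms, including the empty word, where a letter $\bb$ has degree $|\bb|-1$. A coderivation $\hat c$ of degree one is determined by its components $c_n$, $n\ge0$, with values in words of length one~\cite{GJ}:
\[
\hat c(\bb_1\cdots\bb_n)=\sum_{0\le i\le j\le n}(-1)^{e_i}\,\bb_1\cdots\bb_i\;c_{j-i}(\bb_{i+1},\dots,\bb_j)\;\bb_{j+1}\cdots\bb_n .
\]
Take $c_0=\bO$, $c_1=\fd$, $c_2(\bb,\bg)=(-1)^{|\bb|-1}\bb\smile\bg$, and $c_n=0$ for $n\ge3$. The components of the coderivation $\hat c^{\,2}$ in arities $0,1,2,3$ vanish by the two identities~\eqref{eq:BHS}, the Leibniz rule for $\fd$, and associativity. The higher ones vanish trivially, so $\hat c^{\,2}=0$.

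Let $\hat\Phi$ be the coalgebra map that cuts a word into nonempty consecutive blocks in all possible ways and applies $\Phi$ to each block. It is the identity plus terms that shorten words, so it is invertible. Then $\hat\op=\hat\Phi^{-1}\hat c\,\hat\Phi$ is a coderivation of square zero. Projecting $\hat\Phi\hat\op=\hat c\,\hat\Phi$ onto words of length one gives $\op_0=\bO$ and Eq.~\eqref{eq:def}, so the components of $\hat\op$ are our $\op_n$. Thus $\hat\op^2=0$ gives
\[
\sum_{0\le i\le j\le n}(-1)^{e_i}\,\op\bigl(\bb_1,\dots,\bb_i,\op_{j-i}(\bb_{i+1},\dots,\bb_j),\bb_{j+1},\dots,\bb_n\bigr)=0 .
\]
The cases $n=0,1,2$ are the three displayed identities. For vector-valued $\ba$, the product $\ba\wedge\bO$ vanishes by the block structure. The last claim follows from Eqs.~\eqref{eq:D} and~\eqref{eq:leib}.
\end{proof}

\begin{remark}
The proof used only that the $\Phi_n$ are multilinear and have the right degrees. The identities therefore survive if the integrals in Definition~\ref{def:rec} are evaluated by quadrature.
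\end{remark}

\paragraph{Naturality.}
As in~\cite{BHS}, the pullback by a simplicial map gives collapsed edges the identity transport, and gives forms the value zero on collapsed simplices. The following is proved in Appendix~\ref{app:nat}.

\begin{proposition}[Naturality]\label{prop:nat}
On subdivided meshes, the maps $\cL$ and the edge paths can be chosen so that $D$ and $\wedge$ commute with pullback by every order-preserving simplicial map of coarse meshes.
\end{proposition}

\subsection{Convergence analysis}

We now assume that the discrete connection comes from $\nabla$, and that the stencils have order $m$ and size $h\le h_0$. The threshold $h_0$ and the constants $C$ may depend on $M$, $E$, $\nabla$, $m$, $\Gamma$ and the operator under consideration. They do not depend on $h$, the simplex, or the forms.

On a stencil, we pull everything back to $B$ and identify all fibers with $E_{v_0}$ by radial transport. Let $\omega$ be the connection form in this parallel-propagated frame. By gauge covariance, $\overline{\bO}=\overline{\bO^\omega}$ and $\overline{\I\beta}=\overline{\I^\omega\beta}$.

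\begin{lemma}[Accuracy of the reconstruction]\label{lem:rec}
For an $\ell$-form $\beta$ with $\ell\ge1$, and for $0\le r\le m$,
\begin{gather*}
\|\omega\|_B+\|w\|_B\le Ch^2,\qquad \|w-\omega\|_B\le Ch^m,\qquad \|W\bb\|_B\le C\|\bb\|,\\
\|\beta\|_B\le Ch^\ell\|\beta\|_{C^0},\qquad \|W\I\beta-\beta\|_B\le Ch^{\ell+r}\|\beta\|_{C^r}.
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Polynomial approximation.} Work first in a frame of the fixed atlas. By (S1) and the chain rule, the pullbacks satisfy
\begin{equation}\label{eq:scale}
\|\partial^\mu\beta\|_B\le Ch^{\ell+|\mu|}\|\beta\|_{C^{|\mu|}}\qquad(|\mu|\le m),
\end{equation}
and the connection form $\omega^0$ obeys the same bounds with $\ell=1$. The radial transport $g(z)$ solves a linear differential equation with coefficient $\omega^0_{tz}(z)$, whose $z$-derivatives of order $|\mu|$ are $O(h^{|\mu|})$. Hence $\|\partial^\mu g^{\pm1}\|_B\le Ch^{|\mu|}$, and Eq.~\eqref{eq:scale} also holds in the radial frame. So $\beta$ is within $Ch^{\ell+r}\|\beta\|_{C^r}$ of its Taylor polynomial of degree $r-1$, taken to be zero if $r=0$. By (S2) and (S3),
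\begin{equation}\label{eq:approx}
\|\cL\textstyle\int\beta-\beta\|_B\le Ch^{\ell+r}\|\beta\|_{C^r}.
\end{equation}

In the radial frame $\iota_z\omega=0$, and so $\kappa\Omega=\kappa\,d\omega=\omega$. Thus $\|\omega\|_B\le Ch^2$, and $\|\omega-\kappa P\|_B\le Ch^{m+2}$ for the Taylor polynomial $P$ of $\Omega$ of degree $m-1$. The linear map $u\mapsto\kappa\cL\int du$ is bounded in the supremum norm, since $\int_\tau du=\int_{\partial\tau}u$. It fixes $\kappa P$, because $d\kappa P$ has polynomial degree less than $m$ and $\kappa d\kappa=\kappa$. Therefore
\begin{equation}\label{eq:approxw}
\|\kappa\cL\textstyle\int d\omega-\omega\|_B\le Ch^{m+2}.
\end{equation}

\emph{Nonlinear terms.} Let $\|u\|_B,\|u'\|_B\le1$. The transport of $u$ along a path of bounded length is the series $1+\int u+\cdots$, whose later terms are at least quadratic in $u$. The value $\overline{\bO^u}(\tau)$ is the difference of the transports around two loops that differ, as chains, by $\partial\tau$. Its linear term is therefore $\int_\tau du$. It follows that $\cM(0)=0$ and
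\begin{gather*}
\|\cN(u)-\cN(u')\|\le C(\|u\|_B+\|u'\|_B)\|u-u'\|_B,\\
\|(\cM(u)-\cM(u'))\beta\|\le C\|u-u'\|_B\|\beta\|_B .
\end{gather*}

\emph{The two iterations.} Since $\overline{\bO}=\int d\omega+\cN(\omega)$, we have
\[
w_{j+1}-\omega=\bigl(\kappa\cL\textstyle\int d\omega-\omega\bigr)+\kappa\cL\bigl(\cN(\omega)-\cN(w_j)\bigr).
\]
By Eq.~\eqref{eq:approxw} and induction, $\|w_j-\omega\|_B\le C(h^{m+2}+h^{2j+2})$. Taking $j=q-1$ gives both bounds on $w$, and the bound on $W\bb$ follows from its definition. For $\bb=\I\beta$ we have $\overline{\bb}=\int\beta+\cM(\omega)\beta$, so
\[
\xi_{j+1}-\beta=\bigl(\cL\textstyle\int\beta-\beta\bigr)+\cL\bigl(\cM(\omega)-\cM(w)\bigr)\beta+\cL\,\cM(w)(\beta-\xi_j).
\]
By Eq.~\eqref{eq:approx}, $\|\xi_{j+1}-\beta\|_B\le Ch^{\ell+r}\|\beta\|_{C^r}+Ch^2\|\xi_j-\beta\|_B$. Since $\xi_0-\beta=-\beta$ and $2q\ge m\ge r$, the last estimate follows.
\end{proof}

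\begin{lemma}[Accuracy of the iterated integrals]\label{lem:phi}
Let $n\ge1$, $0\le r\le m$ and $\ell=\sum_i|\beta_i|$. Then
\begin{gather*}
\|\Phi_n(\bb_1,\dots,\bb_n)\|\le C\prod_i\|\bb_i\|,\qquad
\|\psi_n(\beta_1,\dots,\beta_n)\|\le Ch^\ell\prod_i\|\beta_i\|_{C^0},\\
\|\Phi_n(\I\beta_1,\dots,\I\beta_n)-\psi_n(\beta_1,\dots,\beta_n)\|\le Ch^{\ell+r}\prod_i\|\beta_i\|_{C^r}.
\end{gather*}
\end{lemma}

\begin{proof}
By (S2), the path family $\theta$ has bounded first derivatives as a map into $B$. The integrand in Definition~\ref{def:psi} contains no derivative of a form or of a transport. Hence
\[
(u,\beta_1,\dots,\beta_n)\longmapsto\psi_n^u(\beta_1,\dots,\beta_n)(\sigma)\,(T^u_{v_p})^{-1}
\]
is a bounded multilinear map of the $\beta_i$ in the supremum norm, and is Lipschitz in $u$ for $\|u\|_B\le1$. At $u=\omega$ its value is $\psi_n(\beta_1,\dots,\beta_n)(\sigma)T_{v_p}^{-1}$. For $n\ge2$ and forms of positive degree, compare this with the value at $(w,W\I\beta_1,\dots,W\I\beta_n)$ and apply Lemma~\ref{lem:rec}. In the other cases the difference in the last estimate is zero.
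\end{proof}

For the main result, define an order $\rho_k$ and a smoothness $r_k$ by
\[
(\rho_k,r_k)=
\begin{cases}
(m+1,\;m)& k=1,\\
(m,\;m)& k\text{ even},\\
(m,\;m+1)& k\ge3\text{ odd}.
\end{cases}
\]

\begin{theorem}[Convergence to arbitrary order]\label{thm:main}
Let $\beta$ and $\gamma$ be vector- or endomorphism-valued forms of degrees $\ell$ and $\ell'$. Then $\bO=\I\Omega$, and the following hold.
\begin{enumerate}
\item[(a)] For every $k\ge1$,
\[
\|D^k\I\beta-\I(\dn)^k\beta\|\le Ch^{\ell+k+\rho_k}\|\beta\|_{C^{r_k}} .
\]
The error is zero when $(\ell,k)=(0,1)$.
\item[(b)] $\|\I\beta\wedge\I\gamma-\I(\beta\wedge\gamma)\|\le Ch^{\ell+\ell'+m}\|\beta\|_{C^m}\|\gamma\|_{C^m}$.
\item[(c)] On $\I\beta$ and $\I\gamma$, the Leibniz defect~\eqref{eq:leib} is at most $Ch^{\ell+\ell'+m+2}\|\beta\|_{C^m}\|\gamma\|_{C^m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{One derivative.} Let $\mathcal E=D\I-\I\dn$. Subtract Eq.~\eqref{eq:stokes1} from Eq.~\eqref{eq:D}, and use $\bO=\I\Omega$ and Lemma~\ref{lem:phi}. This gives
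\begin{equation}\label{eq:E}
\|\mathcal E\beta\|\le Ch^{|\beta|+2+r}\|\beta\|_{C^r}\qquad(0\le r\le m).
\end{equation}
The case $r=m$ is (a) for $k=1$. For $\ell=0$ all correction terms vanish.

\emph{Iterates.} The operators $\fd$, $\smile$ and $\Phi_n$ are uniformly bounded, and hence so is each $\op_n$. Since $\|\bO\|\le Ch^2$, the algebraic Bianchi identity gives $\|D^2\|\le Ch^2$. Thus $\|D^j\|\le Ch^j$ for even $j$, and $\|D^j\|\le Ch^{j-1}$ for odd $j$. On the smooth side $(\dn)^2$ is algebraic, so $(\dn)^i$ costs no derivative for even $i$ and one derivative for odd $i$. Now write
\begin{equation}\label{eq:tele}
D^k\I-\I(\dn)^k=\sum_{i+j=k-1}D^j\,\mathcal E\,(\dn)^i .
\end{equation}
If $j$ is even, Eq.~\eqref{eq:E} with $r=m-1$ bounds the corresponding term by
\[
Ch^{j}h^{\ell+i+m+1}\|(\dn)^i\beta\|_{C^{m-1}}\le Ch^{\ell+k+m}\|\beta\|_{C^m}.
\]
If $j$ is odd, then $i$ has the parity of $k$, and Eq.~\eqref{eq:E} with $r=m$ gives the bound
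\[
Ch^{j-1}h^{\ell+i+m+2}\|(\dn)^i\beta\|_{C^{m}}\le Ch^{\ell+k+m}\|\beta\|_{C^{r_k}}.
\]
This proves (a).

\emph{Products.} We show by induction on $n$ that, with $L=\sum_i|\beta_i|$,
\begin{equation}\label{eq:bn}
\|\op_n(\I\beta_1,\dots,\I\beta_n)-\I b_n(\beta_1,\dots,\beta_n)\|\le Ch^{L+m}\prod_i\|\beta_i\|_{C^m}.
\end{equation}
The cases $n=0,1$ are already known. For $n\ge2$, subtract Eq.~\eqref{eq:stokes} from Eq.~\eqref{eq:def} evaluated on the $\I\beta_i$. The right-hand sides differ by $O(h^{L+m})$, by Lemma~\ref{lem:phi}. In each term on the left with $(i,j)\ne(0,n)$, replace $\op_{j-i}(\I\beta_{i+1},\dots,\I\beta_j)$ by $\I b_{j-i}(\beta_{i+1},\dots,\beta_j)$. By induction and the boundedness of $\Phi$, this costs $O(h^{L+m})$. Then replace $\Phi$ by $\psi$ using Lemma~\ref{lem:phi}. If $j-i=1$, the total degree is $L+1$ and we take $r=m-1$. If $j-i$ is $0$ or $2$, the total degree is at least $L$ and we take $r=m$. If $j-i\ge3$, the term is zero. What remains is the term $(0,n)$, which proves Eq.~\eqref{eq:bn}.

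The case $n=2$ is (b). The case $n=3$, with one argument equal to $\Omega$ and with $b_3=0$, gives (c).
\end{proof}

\paragraph{Iterates of the alternated derivative.}
The operator of~\cite{BTGD} is $\boldsymbol d=\mathrm{Alt}\circ\fd$. It acts on vector-valued functions of ordered simplices, with all orderings allowed, and
\[
\mathrm{Alt}\,\ba(v_0,\dots,v_p)=\frac1{(p+1)!}\sum_{\pi}\operatorname{sgn}(\pi)\,\cR_{v_0v_{\pi(0)}}\,\ba(v_{\pi(0)},\dots,v_{\pi(p)}).
\]
Consider affine simplices of diameter at most $h$ in a chart. For a smooth $E$-valued $\ell$-form $\alpha$, \cite[Thm.~5.9]{BTGD} states that $\boldsymbol d\,\I\alpha$ is within $O(h^{\ell+3})$ of the integral of $\dn\alpha$ in the frame propagated from the barycenter, transported to $v_0$. That integral is within $O(h^{\ell+3})$ of $\I\dn\alpha$, because the two transports differ by $O(h^2)$. Hence
\begin{equation}\label{eq:BTGD}
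\boldsymbol d\,\I\alpha-\I\dn\alpha=O(h^{\ell+3}).
\end{equation}

\begin{proposition}\label{prop:BTGD}
For every $k\ge2$, $\boldsymbol d^{\,k}\I\alpha-\I(\dn)^k\alpha=O(h^{\ell+k+1})$.
\end{proposition}

\begin{proof}
In a parallel-propagated frame on the simplex, all edge transports are $1+O(h^2)$. So $\boldsymbol d$ is within $O(h^2)$ of the operator $\mathrm{Alt}\circ\delta$ of the trivial connection, where $\delta$ is the coboundary. That operator has square zero, since ordinary alternation commutes with $\delta$. Hence $\|\boldsymbol d^{\,2}\|\le Ch^2$ and $\|\boldsymbol d^{\,j}\|\le Ch^{j-1}$ for all $j\ge0$. By Eq.~\eqref{eq:BTGD}, each term of the sum~\eqref{eq:tele} written for $\boldsymbol d$ is $O(h^{j-1}h^{\ell+i+3})=O(h^{\ell+k+1})$.
\end{proof}

\subsection{Optimality}

Suppose that a form $\alpha$ has zero discrete data. Then no method, linear or not, can tell $\alpha$ from $-\alpha$, and its error on one of the two is at least $|\I(\dn)^k\alpha(\sigma)|$. We exhibit such forms on a trivial line bundle over $\R^N$, where $N=\ell+k$. Let $\Delta=[0,\mathsf e_1,\dots,\mathsf e_N]$ be the standard simplex, and let $K_1$ be a fixed triangulation of $\R^N$ containing it. The examples are local, so they can be placed in a compact manifold.

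\begin{theorem}[Optimality among all methods]\label{thm:lower}
Let $m\ge1$, $\ell\ge0$ and $k\ge1$, with $(\ell,k)\ne(0,1)$. There are a connection, a constant $c>0$, and $\ell$-forms $\alpha_h$ bounded in $C^{r_k}$, such that $\alpha_h$ vanishes near every $\ell$-simplex of $hK_1$ and
\[
|\I(\dn)^k\alpha_h(h\Delta)|\ge c\,h^{\ell+k+\rho_k}\qquad\text{for small }h.
\]
Thus Theorem~\ref{thm:main}(a) cannot be improved by any method that sees the form only on the $\ell$-simplices, whatever its stencil.
\end{theorem}

\begin{proof}
Take $\omega=\sum_{i=1}^jz^{2i-1}dz^{2i}$, where $j=\max(1,\lfloor k/2\rfloor)$. Then $\Omega^j=j!\,dz^1\cdots dz^{2j}$, and the transport factor in $\I$ is $1+O(h^2)$ on $h\Delta$. Let $\varphi\ge0$ be a nonzero bump function supported in the interior of $\Delta$, and write $dz=dz^1\cdots dz^N$.

If $k=1$, let $\eta=h^{m+1}\varphi(z/h)\,dz^3\cdots dz^N$ and $\alpha_h=\dn\eta$. This is bounded in $C^m$. Moreover $\dn\alpha_h=\Omega\wedge\eta=h^{m+1}\varphi(z/h)\,dz$, whose integral has size $h^{N+m+1}$.

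If $k=2j$, let $\alpha_h=h^m\varphi(z/h)\,dz^{k+1}\cdots dz^N$. This is bounded in $C^m$, and $(\dn)^k\alpha_h=j!\,h^m\varphi(z/h)\,dz$ has an integral of size $h^{N+m}$.

If $k=2j+1\ge3$, center $\varphi$ instead at the barycenter of the facet $z^N=0$, with $\varphi>0$ there. Take its support so small that it misses the other facets and the $\ell$-simplices of $K_1$, which is possible since $N-1>\ell$. Let $\alpha_h=h^{m+1}\varphi(z/h)\,dz^k\cdots dz^{N-1}$, which is bounded in $C^{m+1}$. On $h\Delta$,
\[
(\dn)^k\alpha_h=\Omega^j\wedge\dn\alpha_h=\pm j!\,h^m(\partial_N\varphi)(z/h)\,dz+O(h^{m+2}).
\]
The integral $\int_\Delta\partial_N\varphi$ is minus the integral of $\varphi$ over the facet, so it is nonzero. The result again has size $h^{N+m}$.
\end{proof}

For methods confined to one coarse simplex, the barrier persists even for forms with all derivatives bounded.

\begin{proposition}[Barrier for one-cell stencils]\label{prop:cell}
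Let $(\ell,k)$ be $(1,1)$, $(1,2j)$ or $(0,2j+1)$, with $j\ge1$. Subdivide $h\Delta$ edgewise $m$ times. There are a connection and $\ell$-forms $\alpha_h$, locally bounded in every $C^r$, such that $\I\alpha_h=0$ on this subdivision and
\[
|\I(\dn)^k\alpha_h(\sigma)|\ge c\,h^{\ell+k+\rho_k}\qquad\text{for }\sigma=(h/m)\Delta\text{ and small }h.
\]
\end{proposition}

\begin{proof}
The section $f=\prod_{i=0}^m(z^1-ih/m)$ vanishes at all vertices of the subdivision and has constant sign inside $\sigma$. Let $\alpha_h=f$ if $\ell=0$, and $\alpha_h=\dn f$ if $\ell=1$. In both cases $\I\alpha_h=0$, since $\I\dn f=\fd\I f$.

For $k=1$ take $\omega=z^1dz^2$. Then $\dn\alpha_h=f\,dz$ has an integral of size $h^{m+3}$ over $\sigma$. Otherwise $N=2j+1$, and we take $\omega=\sum_{i=1}^jz^{2i}dz^{2i+1}$. Then $(\dn)^k\alpha_h=\Omega^j\wedge\dn f=j!\,f'(z^1)\,dz$, and integration by parts gives
\[
\int_\sigma f'(z^1)\,dz=\frac1{(N-2)!}\int_0^{h/m}f(u)\,(h/m-u)^{N-2}\,du,
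\]
which has size $h^{N+m}$. The transport factor changes these integrals by a relative amount $O(h^2)$.
\end{proof}

For $m=1$, this shows that the orders two and one in Eq.~\eqref{eq:BTGD} and Proposition~\ref{prop:BTGD} cannot be raised for all form degrees by any rule that uses a single simplex. Wider stencils or subdivision are thus necessary for higher order.

\section{Conclusions and Future Work}

We have constructed a bundle-valued discrete exterior calculus of any prescribed order from edge transports and one value per simplex. It keeps gauge covariance and both Bianchi identities, and every iterate of its derivative converges at the best rate that the data allow on the stated smoothness classes.

Some questions remain open. For curved connections, our Leibniz rule holds only up to the explicit defect~\eqref{eq:leib}, which has order $m+1$. We do not know whether an exact rule is compatible with convergence of $D^2$ on general meshes. Our operators depend on an ordering of the vertices, and we have proved naturality only on subdivided meshes and for order-preserving maps. Finally, our estimates concern consistency, and we have not tested the operators numerically. Using them to solve boundary value problems will require a discrete Hodge star of matching order and a stability analysis.

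\appendix

\section{Proof of Theorem~\ref{thm:stokes}}\label{app:stokes}

We follow the superconnection method of~\cite{Igusa}. On a vertex, both sides of Eq.~\eqref{eq:stokes} vanish unless $n=2$ and both forms have degree zero, in which case both equal $-\beta_1\beta_2$. So fix a simplex $\sigma$ of dimension $p\ge1$ and trivialize $E$ over it.

Let $\Lambda$ be the free associative graded algebra on generators $\epsilon_i$ of degree $1-|\beta_i|$, modulo words of length greater than $n$. We tensor forms and cochains with $\Lambda$ on the right. Products follow the sign rule $(\beta\epsilon)(\gamma\epsilon')=(-1)^{|\epsilon||\gamma|}\beta\gamma\,\epsilon\epsilon'$, while $d$, $\delta'$ and integration act on the first factor. Put
\[
Z=\sum_i\beta_i\epsilon_i,\qquad A=\omega+Z,\qquad G=dA+A\wedge A=\Omega+\dn Z+Z\wedge Z .
\]
The form $A$ has total degree one.

\paragraph{Variation of the holonomy.}
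Write $\theta^*A=a+ds\wedge\dot A$, and let $d_t$ be the exterior derivative on the cube. The form $a$ is continuous in $s$, and
\[
\dot G=\partial_sa-d_t\dot A+\dot Aa-a\dot A .
\]
Let $U(s,s')$ solve $\partial_{s'}U=U\dot A(s')$ with $U(s,s)=1$. It is a form on the cube of total degree zero. The quantity $Y(s)=U(0,s)a(s)-d_tU(0,s)$ satisfies $\partial_sY=Y\dot A+U(0,s)\dot G$ and $Y(0)=a(0)$. With $U=U(0,p)$, variation of constants gives
\begin{equation}\label{eq:var}
Ua(p)-a(0)U-d_tU=\int_0^pU(0,s)\,\dot G(s)\,U(s,p)\,ds .
\end{equation}

\paragraph{Integration over the cube.}
Define $X(\tau)=\int_{\text{cube}}U$ on the faces $\tau$ of $\sigma$ of positive dimension, each with its own path family. On a vertex, let $X$ be the $0$-form part of $A$. On a $j$-simplex $X$ has $\Lambda$-degree $1-j$, so $(X\smile X)(\sigma)=\sum_{j=0}^pX_j$, where
\[
X_j=(-1)^{(j-1)(p-j)}X(v_0,\dots,v_j)\,X(v_j,\dots,v_p).
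\]
All paths start at $v_0$ and end at $v_p$, so $a(0)=X(v_0)$ and $a(p)=X(v_p)$. Hence $\int Ua(p)=X_p$ and $-\int a(0)U=X_0$.

On the face $t_j=1$ of the cube, the paths are those of $[v_0,\dots,\hat v_j,\dots,v_p]$ with a constant segment inserted. So $U$ integrates to $X(v_0,\dots,\hat v_j,\dots,v_p)$ there. On the face $t_j=0$, they are the concatenations of the paths of $[v_0,\dots,v_j]$ and $[v_j,\dots,v_p]$. So $U$ is a product, and it integrates to
\[
(-1)^{(j-1)(p-j-1)}X(v_0,\dots,v_j)X(v_j,\dots,v_p)=(-1)^{j-1}X_j .
\]
The boundary of the cube is $\sum_j(-1)^{j-1}(\{t_j=1\}-\{t_j=0\})$. Stokes' theorem thus gives $-\int d_tU=\delta'X(\sigma)+\sum_{j=1}^{p-1}X_j$, and Eq.~\eqref{eq:var} integrates to
\begin{equation}\label{eq:master}
(\delta'X+X\smile X)(\sigma)=\int_{\text{cube}}\int_0^pU(0,s)\,\dot G(s)\,U(s,p)\,ds .
\end{equation}

\paragraph{Extraction of coefficients.}
Expand $U$ in powers of $Z$ around the transport $R$ of $\omega$. This gives $X=\cR+\Psi$ with $\Psi=\sum_{i\ge1}\psi_i(Z,\dots,Z)$, and Eq.~\eqref{eq:master} becomes
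\[
\bO+\fd\Psi+\Psi\smile\Psi=\sum\psi(Z,\dots,Z,G,Z,\dots,Z),
\]
where the sum runs over all numbers of $Z$'s on either side of $G$. The term without $\epsilon$'s is $\bO=\psi_1(\Omega)$.

Now take the coefficient of $\epsilon_1\cdots\epsilon_n$. Moving the $\epsilon$'s to the right produces, in every term, the sign $\prod_{i<j}(-1)^{(|\beta_i|-1)(|\beta_j|-1)}$, which cancels. There are three further signs. In $\Psi\smile\Psi$, the second factor has degree $1+e_n-e_i$, which contributes $(-1)^{e_i}$. The factor $\dot G$ has form degree $1+e_j-e_i$ when it contains $\beta_{i+1},\dots,\beta_j$, which also contributes $(-1)^{e_i}$. Inside $Z\wedge Z$, one gets the sign $(-1)^{|\beta_{i+1}|-1}$ that is part of the definition of $b_2$. The result is Eq.~\eqref{eq:stokes}. \qed

\section{Proof of Proposition~\ref{prop:stencil}}\label{app:stencil}

In both cases (S1) and (S2) will be clear from the construction. We prove that
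\begin{equation}\label{eq:norming}
\|P\|_B\le C\max_{\tau\in K_\sigma,\ \dim\tau=\ell}\Bigl|\int_\tau P\Bigr|
\end{equation}
for $\ell$-forms $P$ of polynomial degree less than $m$. The least-squares fit by such forms then satisfies (S3).

\paragraph{Quasi-uniform meshes.}
The argument is that of admissible meshes~\cite{CL}. Choose a chart $\varphi$ that contains a ball of fixed radius around $v_0$, intersected with a half-space if $M$ has a boundary. Put $\chi(z)=\varphi^{-1}(\varphi(v_0)+hz)$. Let $B$ be the ball $|z|\le L$ intersected with the corresponding half-space, where $L$ is chosen below and $h$ is small in terms of $L$. In the variable $z$, simplices have diameter at most a constant $c$ independent of $L$. Let $K_\sigma$ consist of the top-dimensional simplices that meet $(1-c/L)B$, together with their faces. This complex is connected and lies in $B$, and its size is bounded by a volume comparison.

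The set $B$ contains a ball of radius $L/2$. Equivalence of norms on polynomials and scaling give $\|\partial P\|_B\le C_0L^{-1}\|P\|_B$. Let $|P|$ attain its maximum at $z$, and let $\tau$ be a top-dimensional simplex containing $(1-c/L)z$. On $\tau$ we have $|P-P(z)|\le2cC_0L^{-1}\|P\|_B$.

The map $\chi^{-1}\phi_\tau$ is within $O(h)$, in $C^1$, of an affine map with bounded linear part and bounded inverse. So for small $h$, a constant $\ell$-form is controlled by its integrals over the $\ell$-faces $\tau'$ of $\tau$. Applying this to the constant form $P(z)$ yields
\[
\|P\|_B\le C_1\max_{\tau'}\Bigl|\int_{\tau'}P\Bigr|+C_2L^{-1}\|P\|_B ,
\]
with $C_1,C_2$ independent of $L$. The choice $L=2\max(C_2,c)$ gives Eq.~\eqref{eq:norming}.

\paragraph{Subdivided meshes.}
The vertices of the edgewise subdivision~\cite{EG} are the averages $\frac1m(a_1+\dots+a_m)$ of nondecreasing words in the vertices of a coarse simplex. Distinct words $a^0,\dots,a^p$ span an ordered simplex when
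\[
a^0_1\le\dots\le a^p_1\le a^0_2\le\dots\le a^p_m .
\]
Let $\chi$ be the parametrization of the smallest coarse simplex containing $\sigma$, translated so that $\chi(0)=v_0$. There are only finitely many reference configurations, so it suffices to show that $\int P=0$ implies $P=0$. This is the unisolvence of small simplices~\cite{RB,CR}, and we recall a short proof.

Identify the coarse simplex with $\Delta\subset\R^N$. The subdivision contains $z+\Delta/m$ for every $z\in\frac1m\mathbb N^N$ with $\sum_iz^i\le(m-1)/m$. These points are unisolvent for polynomials of degree less than $m$. For an $\ell$-face $\tau$ of $\Delta/m$, the function $z\mapsto\int_{z+\tau}P$ is such a polynomial and vanishes at these points, so it is zero. Hence the homogeneous part of $P$ of highest degree annihilates the tangent $\ell$-vector of $\tau$. These $\ell$-vectors span $\bigwedge^\ell\R^N$, so $P=0$. \qed

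\section{Proof of Proposition~\ref{prop:nat}}\label{app:nat}

An order-preserving map $f$ of coarse meshes is affine on each coarse simplex and acts letter by letter on words. It therefore induces an order-preserving map of the subdivisions, and it sends the smallest coarse simplex containing $\sigma$ onto the one containing $f(\sigma)$. The operations $\fd$, $\smile$ and $\bO$ commute with $f^*$~\cite{BHS}. So do $\kappa$, $\int$ and smooth parallel transport. By Definitions~\ref{def:rec} and~\ref{def:ops}, it remains to treat the edge paths, the maps $\cL$, and $\psi_n$.

\paragraph{Edge paths.}
To go from one word to another, replace its letters by those of the target word one position at a time, reading the intermediate words as multisets. Each step is trivial or is an edge of a small simplex. This rule commutes with $f$.

\paragraph{The maps $\cL$.}
Fix $\ell\ge1$. Let $A_N$ be the space of polynomial $\ell$-forms on the standard $N$-simplex, $V_N\subset A_N$ the forms of degree less than $m$, and $C_N$ the $\ell$-cochains on its subdivision. These are simplicial vector spaces, and $\int\colon V\to C$ is injective by Appendix~\ref{app:stencil}. Compatible polynomial forms on the boundary of a simplex extend to the simplex \cite[\S10]{FHT}, and $A_0=0$. So the normalized chain complex of $A$ is acyclic, and has a contracting homotopy $H$.

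Pass to normalized complexes, with differential $\partial$. Regard $V$ as a subcomplex of $C$, and extend $H|_V$ to a linear map $H'\colon C\to A$ of degree one. Then $\partial H'+H'\partial$ is a chain map that extends the inclusion $V\subset A$. By the Dold--Kan correspondence it defines a simplicial map $\cL\colon C\to A$ with $\cL\int P=P$ on $V$. It is bounded in the finitely many dimensions that occur, so it satisfies (S3).

\paragraph{Iterated integrals.}
On a simplex that is not collapsed, $\psi_n$ commutes with $f^*$ by definition. Suppose that $f(v_j)=f(v_{j+1})$. If $p=1$, the image path is constant and $\psi_n=0$. If $p\ge2$, then up to reparametrization the image paths are independent of $t_1$ when $j=0$, are independent of $t_{p-1}$ when $j=p-1$, and otherwise depend on $(t_j,t_{j+1})$ only through $t_jt_{j+1}$. A reparametrization of $s$, even one that depends on $t$, does not change the inner integral in Definition~\ref{def:psi}. That $(p-1)$-form is thus pulled back from a space of dimension $p-2$, and so it vanishes. \qed

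\end{document}
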